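\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\OO}{\mathfrak O}
\newcommand{\Str}{\mathfrak S}
\newcommand{\EE}{\mathcal E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\nn}{\mathfrak n}
\newcommand{\dlog}{\mathrm{d}\log}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Conjugacy classes of matrix products}
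\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the space $\Omega$ of irreducible flat $\GL_n(\C)$-connections on a surface of genus $g$ with $k$ punctures, with holonomies in arbitrary prescribed conjugacy classes. Let $d$ be the greatest common divisor of the numbers of Jordan blocks of each size and eigenvalue in these classes. We show that $\Omega$ has a birational parameterization by matrices with Laurent polynomial entries if and only if $d=1$. The parameters are log-canonical for the Goldman symplectic form, for every $(g,k)$.

For any $d$, we show that $\Omega$ is birational to a space of twisted $\GL_d(\C)$-connections on a closed surface.
\end{abstract}

\section{Introduction}

Let $C=(C_1,\dots,C_k)$, $k\ge1$, be conjugacy classes in $\GL_n(\C)$. A flat connection on a surface of genus $g$ with $k$ punctures, with holonomy in $C_i$ around the $i$th puncture, amounts to a solution of
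\be\label{main}
[A_1,B_1]\cdots[A_g,B_g]\,M_1\cdots M_k=I,\qquad M_i\in C_i.
\ee
Let $\Omega=\Omega_{g,k,n}(C)$ be the space of irreducible solutions, up to simultaneous conjugation. For $g=0$, deciding whether $\Omega$ is empty is the \emph{Deligne-Simpson problem} \cite{Kostov}, solved in \cite{CBS,CBH,Shu1}. We assume throughout that $\Omega$ is not empty, and ask how to write the solutions down.

List the roots $\xi_{i1},\dots,\xi_{iw_i}$ of the minimal polynomial of $C_i$, with repetition. For $M\in C_i$ put
$$n_{i0}=n,\qquad n_{ij}=\rk\,(M-\xi_{i1})\cdots(M-\xi_{ij}),\qquad \mu_{ij}=n_{i,j-1}-n_{ij}.$$
For a semisimple class the $\mu_{ij}$ are the multiplicities of the eigenvalues. In general they count the Jordan blocks with a given eigenvalue and at least a given size. Let $d$ be the greatest common divisor of all the $\mu_{ij}$. The space $\Omega$ is smooth of dimension
$$N=(2g-2+k)n^2-\sum_{i,j}\mu_{ij}^2+2.$$

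Kenyon and Ovenhouse \cite{KO} treated the version in which only the eigenvalues are prescribed. It corresponds to classes with one Jordan block per eigenvalue, so that every $\mu_{ij}$ is $1$. They gave matrices whose entries are Laurent polynomials in $N$ parameters. By a \emph{Laurent parameterization} of $\Omega$ we mean a tuple $\Psi(t)$ of matrices in $\GL_n(\C[t_1^{\pm1},\dots,t_N^{\pm1}])$ which is an irreducible solution of \eqref{main} for general $t$, and which induces a birational map $(\C^*)^N\dashrightarrow\Omega$.

Our main result (Theorems \ref{laurent} and \ref{obstruction}) is that, for all $g,k,n$ and all conjugacy classes,
$$\Omega\text{ has a Laurent parameterization}\quad\Longleftrightarrow\quad d=1.$$
In particular $\Omega$ is rational when $d=1$. For example, take diagonalizable $10\times10$ matrices $A,B,AB$, where $A$ has two eigenvalues of multiplicity five, and $B$ and $AB$ each have five double eigenvalues. We obtain a parameterization of the irreducible pairs $(A,B)$ by $12$ variables.

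When $d=1$ and the classes are generic and semisimple, $\Psi$ is an open embedding of the whole torus. Its image is the open cell of a cell decomposition of $\Omega$ (Theorem \ref{cells}). When $d>1$, even matrices with rational entries cannot parameterize $\Omega$ birationally. In that case the parameters should be $d\times d$ matrices: $\Omega$ is birational to the space of irreducible solutions of
$$[A_1,B_1]\cdots[A_h,B_h]=\zeta^{-1}I\quad\text{in }\GL_d(\C),$$
where $N-2=(2h-2)d^2$ and $\zeta=\prod\xi_{ij}^{\mu_{ij}/d}$ (Theorem \ref{general}). All these maps preserve the Goldman symplectic form (Theorem \ref{darboux}).

An open torus and a cell decomposition were known for generic semisimple classes \emph{one of which has distinct eigenvalues}, by work of Mellit \cite{Mellit} and Su \cite{Su}. As in \cite{FG,KO}, the complete flag at that puncture is what allows one to pass to rank one. We assume no such puncture. The role of $d$ is parallel to that in Schofield's birational classification of quiver moduli \cite{Schofield}, and in Ramanan's theorem on Poincar\'e bundles \cite{Ramanan}.

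The method is to view a solution as a local system on a branched surface, and to split the sheets of highest rank until no branching is left. The closest precedent is \cite{OAI}. To prove density of integral points, that paper introduces diagrams of surfaces glued along filtrations. It lowers their rank by cutting them into discs and passing to a subspace and quotient. Our branched surfaces are a variant of those diagrams, and our reduction has the same two stages. What is needed in \cite{OAI} is that every solution can be rebuilt, with choices, from solutions of lower rank. For birationality we need a reduction which is a map, with exact control of its fibers (Lemma \ref{split}). We also need to show that the fibers are points on the open stratum (Proposition \ref{open}).

The construction is a finite algorithm, not a closed formula, and we claim no positivity for it. For $d>1$ we do not decide whether the variety $\Omega$ is rational.

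\subsection{Organization}
Sections \ref{flagscn} and \ref{foamscn} restate \eqref{main} in terms of branched surfaces, and Section \ref{movescn} describes the reduction. The case $d=1$ is completed in Section \ref{paramscn}, and the general case in Section \ref{genscn}. Section \ref{intscn} concerns the symplectic form and integrability.

\section{Flags}\label{flagscn}

We first trade each condition $M_i\in C_i$ for a flag, in the standard way (compare \cite{CBS}). Let $\widetilde C_i$ be the variety of pairs $(M,F)$, where
$$\C^n=F_0\supset\dots\supset F_{w_i}=0,\qquad \dim F_j=n_{ij},\qquad (M-\xi_{ij})F_{j-1}\subset F_j.$$

\begin{lemma}\label{flags}
The pairs with $M\in C_i$ form a dense open orbit in $\widetilde C_i$, which projects isomorphically onto $C_i$. If $C_i$ is semisimple, this orbit is all of $\widetilde C_i$.
\end{lemma}
\begin{proof}
If $M\in C_i$, then $F_j$ contains the image of $(M-\xi_{i1})\cdots(M-\xi_{ij})$ and has the same dimension. So there is exactly one flag. The variety $\widetilde C_i$ is an affine bundle over a flag variety, of total dimension $n^2-\sum_j\mu_{ij}^2=\dim C_i$. Hence the orbit is open and dense. If the $\xi_{ij}$ are distinct, every $M$ is diagonalizable with multiplicities $\mu_{ij}$.
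\end{proof}

Write $\xi^\beta=\prod\xi_{ij}^{\beta_{ij}}$. Taking determinants in \eqref{main} gives $\xi^\mu=1$. We call $C$ \emph{generic} if the classes are semisimple, $\xi^\mu=1$, and for $0<m<n$ no product formed by choosing $m$ eigenvalues from each class equals $1$. All solutions are then irreducible. Generic classes exist for any $\mu$: take $\xi$ very general subject to $\xi^{\mu/d}=e^{2\pi i/d}$. We use the following theorem of Hausel, Letellier and Rodriguez-Villegas.

\begin{prop}[{\cite[Theorem 5.1.1]{HLRV}}]\label{conn}
If $C$ is generic and $\Omega$ is nonempty, then $\Omega$ is connected.
\end{prop}

\section{Foams}\label{foamscn}

\subsection{Local models}
Let $\mathsf Y$ be the tree obtained by joining a half-line $(-\infty,0]$, labeled $*$, to two half-lines $[0,\infty)$, labeled $0$ and $1$. The product $\mathsf Y\times\mathsf Y$ consists of nine quadrants, or \emph{sheets}, oriented by the projection to $\R^2$. Given a vector space $V$ with subspaces $K,L$, we attach spaces to the sheets as follows:
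\be\label{nine}
\begin{array}{c|ccc}
&0&*&1\\\hline
0&K\cap L&L&L/(K\cap L)\\
{*}&K&V&V/K\\
1&K/(K\cap L)&V/L&V/(K+L)
\end{array}
\ee
The rows and columns are short exact sequences. Conversely, every commutative $3\times3$ diagram with short exact rows and columns has this form.

The \emph{rank} of a sheet is the dimension of its space. Delete the sheets of rank zero. Where this leaves only two sheets along a ray, they have the same rank and we regard them as one. The result is a \emph{local model}. There are three kinds.
\begin{itemize}
\item If $K,L\in\{0,V\}$, it is a plane.
\item If exactly one proper nonzero subspace occurs among $K$ and $L$, say $K$, it consists of three half-planes meeting along a \emph{seam}. These are the \emph{sub} sheet $K$, the \emph{big} sheet $V$, and the \emph{quotient} sheet $V/K$.
\item Otherwise its center is called a \emph{vertex}.
\end{itemize}

A \emph{foam} $X$ is a compact two-dimensional polyhedron divided into vertices, seams and \emph{facets}. Each facet has an orientation and a rank, and each seam has designated sub and quotient sheets. With these data $X$ must be locally isomorphic to the local models. In addition, finitely many points $p$ in the facets are marked with constants $q_p\in\C^*$. (The name is borrowed from link homology \cite{Khovanov}.)

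\subsection{Representations}
A \emph{representation} of $X$ consists of the following.
\begin{itemize}
\item On each facet, a local system of the given rank, defined away from the marked points, with counterclockwise monodromy $q_pI$ around $p$.
\item Along each seam, an exact sequence $0\to\text{sub}\to\text{big}\to\text{quotient}\to0$.
\end{itemize}
The diagram \eqref{nine} at each vertex is required to commute. After a choice of bases, the representations form a scheme of finite type, and isomorphism is the action of a product of general linear groups. Let $\MM(X)$ be the quotient stack. Recall that a point of a stack with automorphism group of dimension $a$ has dimension $-a$.

The endomorphisms of a representation form a constructible sheaf $\EE$ on $X$. Its stalk at the center of a local model is the space of endomorphisms of $V$ preserving $K$ and $L$. Summing over the open cells of a triangulation compatible with the strata, put
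$$\nu(X)=-\sum_c(-1)^{\dim c}\dim\EE_c.$$
This is minus the Euler characteristic of $\EE$, and it depends only on $X$.

\begin{ex}\label{closed}
A connected foam without seams is a closed oriented surface, of some genus $h$ and rank $e$. Let $\zeta$ be the product of its constants. Its representations are the solutions of $\prod_{i=1}^h[A_i,B_i]=\zeta^{-1}I$ in $\GL_e(\C)$, and $\nu=(2h-2)e^2$. Solutions exist only if $\zeta^e=1$, and for $h\ge1$ this condition is sufficient. The equation takes values in $\SL_e$, so $\MM(X)$ has dimension at least $\nu+1$ if it is nonempty.
\end{ex}

\begin{ex}\label{XC}
We define a foam $X_C$ lying over a closed surface of genus $g$. Draw $w_i-1$ small concentric circles around the $i$th puncture. Outside the circles there is one sheet, of rank $n$. As we cross the $j$th circle inward, the sheet of rank $n_{i,j-1}$ branches into a sub sheet of rank $n_{ij}$ and a quotient sheet of rank $\mu_{ij}$. The quotient sheet continues as a disc, with its center marked by $\xi_{ij}$. The last sheet, of rank $n_{i,w_i-1}=\mu_{iw_i}$, is a disc marked by $\xi_{iw_i}$.

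A representation of $X_C$ is a solution of \eqref{main} with the condition $M_i\in C_i$ replaced by a choice of point $(M_i,F)\in\widetilde C_i$. Circles and annuli contribute nothing to $\nu$, so
$$\nu(X_C)=N-2.$$
\end{ex}

\subsection{Towers}
A \emph{test stack} is a quotient $[\operatorname{Spec}R/G]$, where $R$ is a finitely generated $\C$-algebra and $G$ is trivial or $\C^*$. On a test stack every short exact sequence of vector bundles splits.

We call a morphism of stacks \emph{linear of dimension $b$} if its pullback to any test stack has the form $[E_1/E_0]$. Here $E_0\to E_1$ is a map of vector bundles, $E_0$ acts by translation, and $\rk E_1-\rk E_0=b$. The number $b$ may be negative. A \emph{tower of dimension $b$} is a composition of linear morphisms whose dimensions add up to $b$.

Towers are preserved by base change. They are smooth and surjective, with irreducible fibers of dimension $b$. Any map from a test stack to the base of a tower can be lifted, by using the zero section at each stage.

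\section{Lowering the rank}\label{movescn}

\subsection{Bands and triangles}
Our moves take place near a closed disc $D\subset X$ of one of two kinds.

A \emph{band} is a thin rectangle around an arc in a facet. Both ends of the arc lie on seams at which the facet is big. Sides $1$ and $3$ of the band lie on these seams and contain no vertices, while sides $2$ and $4$ cross the facet.

A \emph{triangle} is the closure of a facet which is big along all of its seams, provided that this closure is a disc with at most three vertices. As corners we take three boundary points which include the vertices.

Index the sides cyclically by $t$. A small closed neighborhood $U$ of $D$ projects onto a disc in the plane. Prolonging the sides divides this disc into $D$, side regions and corner regions (Figure \ref{fig}). We may assume that all marked points of $U$ are interior to $D$. Tensoring with a fixed rank one local system removes their monodromy, so we ignore them when describing representations of $U$.

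A representation of $U$ is then a \emph{configuration}: a vector space $V$ with a subspace $K_t$ for each side, where $\dim V$, $\dim K_t$ and $\dim(K_t\cap K_{t+1})$ are prescribed. For a band we set $K_2=K_4=0$. The sheets over a side region are $K_t$ and $V/K_t$. Those over a corner region are the four corner entries of \eqref{nine} for $K_t,K_{t+1}$.

\begin{figure}[h]
\centering
\begin{tikzpicture}
\fill[gray!20] (90:1)--(210:1)--(330:1)--cycle;
\foreach \a in {0,120,240} {\draw[rotate=\a] (-2.5,-0.5)--(2.5,-0.5);}
\draw[dashed,thick] (0,0) circle (1.8);
\node at (0,0) {$D$};
\node at (270:0.9) {\small $K_1$};
\node at (30:0.9) {\small $K_2$};
\node at (150:0.9) {\small $K_3$};
\node at (30:2.1) {$\Gamma$};
\end{tikzpicture}
\caption{\label{fig}A triangle with its sides prolonged. Splitting doubles every sheet inside the circle $\Gamma$.}
\end{figure}

\subsection{Splitting}
For a band let $W=K_1=K_1+K_2$. For a triangle, suppose that some two sides, which we number $1$ and $2$, carry subspaces that are not complementary. Let $W=K_1\cap K_2$ if this is nonzero, and $W=K_1+K_2$ otherwise. In all cases $0\ne W\ne V$. Put
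$$Q=V/W,\qquad W_t=W\cap K_t,\qquad Q_t=(K_t+W)/W.$$

At each corner, $W$ contains or is contained in one of $K_t,K_{t+1}$. These three subspaces therefore belong to two flags, and so are spanned by subsets of one basis. In particular there is a section
\be\label{section}
s_t:Q\to V\quad\text{with}\quad s_t(Q_t)\subset K_t,\quad s_t(Q_{t+1})\subset K_{t+1}.
\ee
The prescribed dimensions of the configurations $(W;W_t)$ and $(Q;Q_t)$ are determined by the ranks of $X$ and the single integer $j=\dim(W\cap K_3)$.

For each $j$ which occurs for some configuration, we define a foam $X_j$. Draw a circle $\Gamma$ around $D$ as in Figure \ref{fig}. Inside $\Gamma$ replace each sheet by two copies, with the ranks that it has for $W$ and for $Q$. Along $\Gamma$ attach these to the old sheet outside, as its sub and quotient sheets. Give both copies the marked points of the original, and delete sheets of rank zero. By \eqref{section} the ranks add up correctly. Where $\Gamma$ crosses a prolonged side we obtain local models, whose two subspaces are induced by that side and by $W$. So $X_j$ is a foam.

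Let $\MM(X)_j$ be the locally closed substack on which the map $W\to V/K_3$ has locally free cokernel and kernel of rank $j$. These substacks partition the points of $\MM(X)$. Passing to $W$ and $Q$ inside $\Gamma$ defines a morphism $\MM(X)_j\to\MM(X_j)$.

\begin{lemma}\label{split}
This morphism is linear of dimension $\frac12(\nu(X)-\nu(X_j))$.
\end{lemma}
\begin{proof}
Nothing changes outside $U$, so we need only compare $U$ with its replacement $U_j$. We work over a test stack. All the intersections involved have constant rank, so the splittings used below exist for vector bundles as they do for vector spaces.

Fix configurations $W$ and $Q$ of the given dimensions. Let $H=\Hom(Q,W)$, and define subbundles
\begin{align*}
\pp_t&=\{z\in H: z(Q_t)\subset W_t\},& \pp'_t&=\pp_t\cap\pp_{t+1},\\
\nn_t&=\Hom(Q/Q_t,W_t),& \nn'_t&=\nn_t\cap\nn_{t+1}.
\end{align*}

\emph{Representations of $U$.} The section $s_t$ of \eqref{section} is unique up to $\pp'_t$. The differences $z_t=s_t-s_{t-1}$ lie in $\pp_t$ and have sum zero. Conversely, given such $z_t$, we recover the $s_t$ on $V=W\oplus Q$ by taking partial sums, and then $K_t=W_t\oplus s_t(Q_t)$. This configuration has the required dimensions, and $W$ is $K_1\cap K_2$ or $K_1+K_2$ as required, because $V$ splits at each corner. So the representations in the stratum $j$ with the given $W,Q$ form the stack
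\be\label{up}
\Big[\big\{z\in\textstyle\bigoplus\pp_t:\sum z_t=0\big\}\Big/\bigoplus\pp'_t\Big],
\ee
where $(u_t)$ acts by $z_t\mapsto z_t+u_t-u_{t-1}$.

\emph{Representations of $U_j$.} Given $W$ and $Q$, the remaining data are the extensions along $\Gamma$. In the $t$th side region these are an extension of $Q_t$ by $W_t$ and an extension of $Q/Q_t$ by $W/W_t$. Their splittings form a torsor under $\pp_t/\nn_t$.

Consider next the closed arc of $\Gamma$ in the corner region between sides $t$ and $t+1$. Splitting $W$ and $Q$ compatibly with both subspaces gives a decomposition $H=\bigoplus H^{\alpha\beta}$, with $\alpha,\beta\in\{-1,0,1\}$. In it $\pp_t$, $\nn_t$, $\pp_{t+1}$, $\nn_{t+1}$ are the sums over $\alpha\ge0$, $\alpha=1$, $\beta\ge0$, $\beta=1$ respectively. At the two ends of the arc, the splittings compatible with the diagrams \eqref{nine} are torsors under $H^{00}\oplus H^{01}$ and $H^{00}\oplus H^{10}$. Both map onto the splittings over the interior of the arc, which are a torsor under $H^{00}$. So compatible splittings over the whole arc exist, and they form a torsor under
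$$H^{00}\oplus H^{01}\oplus H^{10}=\pp'_t/\nn'_t.$$
The splittings at consecutive corners differ by elements $\bar z_t\in\pp_t/\nn_t$, which are subject to no relation. The representations of $U_j$ with the given $W,Q$ thus form the stack
\be\label{down}
\Big[\textstyle\bigoplus\pp_t/\nn_t\Big/\bigoplus\pp'_t/\nn'_t\Big].
\ee
The map from \eqref{up} to \eqref{down} is the evident reduction.

\emph{The fibers.} We claim that $\nn_1+\nn_2=H$. If $W=K_1\cap K_2$, this holds because $W_1=W_2=W$ and $Q_1\cap Q_2=0$. If $W=K_1+K_2$, it holds because $Q_1=Q_2=0$ and $W_1+W_2=W$. Hence every $\bar z$ has a lift $z$ with $\sum z_t=0$. The fiber over $\bar z$ is therefore $[E_1/E_0]$, where
$$E_1=\ker\big(\textstyle\bigoplus\nn_t\to H\big),\qquad E_0=\bigoplus\nn'_t.$$
So the morphism is linear, of dimension $b=\sum\dim\nn_t-\sum\dim\nn'_t-\dim H$.

\emph{The change in $\nu$.} For configurations $P,P'$ put
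$$\langle P,P'\rangle=\dim\Hom(P,P')-\sum_t\dim\Hom_t(P,P')+\sum_t\dim\Hom_{t,t+1}(P,P'),$$
where the subscripts list the subspaces to be respected. Each stratum of $U\setminus D$ is a product with a half-open interval, and contributes nothing to an Euler characteristic. Since $V$ splits at every corner, $U$ contributes to $-\nu(X)$ the amount
$$\langle V,V\rangle=\langle W,W\rangle+\langle Q,Q\rangle+\langle Q,W\rangle+\langle W,Q\rangle.$$
Likewise $U_j$ contributes to $-\nu(X_j)$ the amount $\langle W,W\rangle+\langle Q,Q\rangle$, plus the following term from the off-diagonal endomorphisms along $\Gamma$:
$$\sum\dim(\pp'_t/\nn'_t)-\sum\dim(\pp_t/\nn_t)=\langle Q,W\rangle+b.$$
Under the trace pairing, $\Hom_t(W,Q)$ is the annihilator of $\nn_t$. Thus
$$\langle W,Q\rangle=\dim H+\sum\dim\nn_t-\sum\dim(\nn_t+\nn_{t+1})=-b.$$
Subtracting gives $\nu(X)-\nu(X_j)=2b$.
\end{proof}

\subsection{Complementary triangles}
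There remains a triangle in which $K_1,K_2,K_3$ are pairwise complementary, so that $\dim V=2m$ and $\dim K_t=m$. Across each corner region, the sheet $K_t$ continues as $V/K_{t+1}$, and $V/K_t$ continues as $K_{t+1}$. So $U\setminus D$ is an annulus of rank $m$ which covers its projection twice. Let $q$ be the product of the constants in $D$. We define $X'$ by replacing $U$ with a disc of rank $m$ having one marked point, with constant $-q^2$.

\begin{lemma}\label{hex}
$\MM(X)\cong\MM(X')$ and $\nu(X)=\nu(X')$.
\end{lemma}
\begin{proof}
The configuration is canonically $\C^2\otimes Z$, where $Z=K_1$ and the three subspaces come from the lines spanned by $e_1$, $e_2$, $e_1+e_2$. Transport around the annulus is the composition
$$K_1\cong V/K_2\cong K_3\cong V/K_1\cong K_2\cong V/K_3\cong K_1.$$
It sends $e_1\mapsto e_1+e_2\mapsto e_2\mapsto-e_1$. Restoring the marked points multiplies it by $q^2$. Thus $U$ and the new disc have the same representations, with the same restrictions to the boundary. The contribution of $U$ to $-\nu$ is $4m^2-9m^2+6m^2=m^2$, which is that of the disc.
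\end{proof}

\subsection{Reduction trees}
A \emph{move} is either a splitting, whose outcomes are all the $X_j$, or the operation of Lemma \ref{hex}, whose outcome is $X'$. A \emph{reduction tree} for $X$ is a finite tree of foams with root $X$. The children of each internal node are the outcomes of one move, and the leaves have no seams. Each leaf $X_\sigma$ is thus a disjoint union of closed oriented surfaces.

\begin{prop}\label{tree}
Every foam has a reduction tree. The leaves of such a tree index a partition of $\MM(X)$ into locally closed substacks $\Str_\sigma$, possibly empty. For each leaf there is a tower
$$\pi_\sigma:\Str_\sigma\to\MM(X_\sigma)\quad\text{of dimension}\quad b_\sigma=\tfrac12(\nu(X)-\nu(X_\sigma)).$$
\end{prop}
\begin{proof}
Let $m$ be the largest rank of a facet adjacent to a seam. Such a facet is big along each of its seams, so its closure is a compact surface with boundary. Splitting a band cuts this surface along an arc, and creates only sheets of rank less than $m$. The two new boundary arcs are seams carrying $W=K_1$. Their ends next to side $1$ are not vertices, since the two subspaces there coincide. So at most one vertex is added to the facet on each side of the cut.

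We first cut all these facets of rank $m$ into discs. A disc with $c\ge4$ vertices is then cut along an arc separating two of them from the others. This gives discs with at most $3$ and at most $c-1$ vertices. After finitely many cuts only triangles remain, and one more move replaces each of them by sheets of smaller rank. Thus $m$ decreases. Each move has finitely many outcomes, so the tree is finite.

The strata $\Str_\sigma$ are the iterated preimages of the strata $\MM(\,\cdot\,)_j$ along the branches. The last assertion follows from Lemmas \ref{split} and \ref{hex}.
\end{proof}

Three further properties can be read from the moves.
\begin{enumerate}
\item[(a)] The tree does not depend on the values of the constants $q_p$. If we multiply all ranks along a branch by a positive integer, we again get a valid sequence of moves.
\item[(b)] Every rank of $X$ is a sum of ranks of $X_\sigma$. So if $X_\sigma$ is connected, its rank $e$ divides every rank along its branch.
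\item[(c)] In that case the product of the constants of $X_\sigma$ is $\varepsilon\prod_pq_p^{m_p/e}$, where $m_p$ is the rank of $X$ at $p$. The sign $\varepsilon$ does not depend on the $q_p$, and is unchanged by the scaling in (a).
\end{enumerate}
For (c), note that the product $\prod q_p^{m_p/e}$ is preserved by a splitting, and is multiplied by $(-1)^{m/e}$ in Lemma \ref{hex}.

\section{Parameterization}\label{paramscn}

\begin{ex}
Take $(g,k,n)=(0,3,2)$ with generic classes, each having two distinct eigenvalues. The rank $2$ facet of $X_C$ is a pair of pants, with an eigenline along each boundary circle. Split three bands, one joining each pair of circles. The outcome $j=1$ would give a common eigenline, so only $j=0$ has solutions. We are left with two complementary triangles, and Lemma \ref{hex} removes them. The leaf is made of six discs, six strips and two new discs, all of rank one. It is a sphere, so $\Omega$ is a point.
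\end{ex}

\subsection{The open stratum}
Fix a reduction tree for $X_C$. Let $\OO\subset\MM(X_C)$ be the substack of irreducible solutions with $M_i\in C_i$. By Lemma \ref{flags} it is open, and it is everything if $C$ is generic. Its coarse space is $\Omega$, and it is smooth of dimension $N-1$. Each of its points has only scalar automorphisms. Each is also closed in $\MM(X_C)$, since irreducible tuples have closed orbits and their flags are unique.

\begin{lemma}\label{simple}
Let $y$ be a point of $\MM(X_\sigma)$ such that every point of $\Str_\sigma$ above $y$ lies in $\OO$. Then $X_\sigma$ is connected and $y$ is irreducible.
\end{lemma}
\begin{proof}
Otherwise $y$ has a proper nonzero subrepresentation $y_1$. Scaling the off-diagonal block degenerates $y$ to $y_1\oplus y/y_1$. This is a map from the test stack $[\C/\C^*]$ to $\MM(X_\sigma)$, which sends $1$ to $y$. At $0$, the group $\C^*$ acts with different weights on the two summands.

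Lift this map to $\Str_\sigma$. The lift sends $1$ to a point $x$ of $\OO$. Since $x$ is closed, it also sends $0$ to $x$. Hence $\C^*$ acts at $0$ by scalars. But $\pi_\sigma$ takes scalars to scalars, a contradiction.
\end{proof}

Call a leaf \emph{principal} if $X_\sigma$ is connected, $b_\sigma=0$, and its rank and sign satisfy $\varepsilon^e=1$. These conditions do not involve the eigenvalues. The genus $h$ of a principal leaf satisfies $N-2=(2h-2)e^2$, and $e$ divides $d$ by (b).

\begin{prop}\label{open}
There is exactly one principal leaf $\sigma$. The substack $\OO^\circ=\OO\cap\Str_\sigma$ is open and dense in $\OO$. The map $\pi_\sigma$ restricts to an open embedding of $\OO^\circ$ into the irreducible part of $\MM(X_\sigma)$, and $\OO^\circ$ is the full preimage of its image.
\end{prop}
\begin{proof}
Take a component of $\OO$. Some stratum $\Str_\sigma$ meets it in a dense substack. This substack is open, because it is locally closed and $\OO$ is reduced. Let $x$ be any point of it, and put $y=\pi_\sigma(x)$, $a=\dim\Aut(y)$ and $b=b_\sigma$.

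Since $\pi_\sigma$ is smooth, $\MM(X_\sigma)$ is smooth at $y$, of dimension $N-1-b$. We can also compute this dimension as $\dim H^1(X_\sigma,\End y)-a$. By Poincar\'e duality, both $H^0$ and $H^2$ of $\End y$ have dimension $a$. Therefore
$$N-1-b=\nu(X_\sigma)+a=N-2-2b+a,$$
that is, $a=b+1$.

The points of $\Str_\sigma$ above $y$ form a locally closed substack, which is the quotient of the fiber of $\pi_\sigma$ by $\Aut(y)$. It is irreducible of dimension $b-a=-1$. The point $x$ also has dimension $-1$, so it is dense in this substack. It is closed as well. Hence $x$ is the only point above $y$.

By Lemma \ref{simple}, $X_\sigma$ is connected and $y$ is irreducible. So $a=1$ and $b=0$. Example \ref{closed} and (c) give $(\varepsilon\xi^{\mu/e})^e=1$, so $\varepsilon^e=1$. Thus $\sigma$ is principal.

To prove uniqueness, replace the $\xi_{ij}$ by the eigenvalues of generic classes with the same $\mu$. By (a) the tree is unchanged. Let $\tau$ be any principal leaf, of genus $h$ and rank $e$, and let $\zeta$ be the product of its new constants. Then $\zeta^e=1$. If $h=0$, then $N\ge0$ forces $e=1$, so $\zeta=1$. In all cases Example \ref{closed} shows that the new stratum $\Str_\tau$ is nonempty, of dimension at least $N-1$. By Proposition \ref{conn}, the new $\MM(X_C)$ is irreducible of dimension $N-1$. So there is at most one such $\tau$.

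It follows that every component of $\OO$ leads to the same leaf, so $\OO^\circ$ is open and dense. On $\OO^\circ$ the map $\pi_\sigma$ is smooth of relative dimension zero, injective on points, and bijective on automorphism groups. It is therefore an open embedding.
\end{proof}

\subsection{The case $d=1$}

\begin{thm}\label{laurent}
If $d=1$, then $\Omega$ has a Laurent parameterization $\Psi$. The set of $t\in(\C^*)^N$ for which $\Psi(t)$ is irreducible with all $M_i(t)\in C_i$ is open and dense, and $\Psi$ maps it isomorphically onto a dense open subset of $\Omega$. If $C$ is generic, this set is all of $(\C^*)^N$.
\end{thm}
\begin{proof}
The principal leaf has rank $1$ and genus $N/2$. So $\MM(X_\sigma)$ is the quotient of $T=(\C^*)^N$ by the trivial action of $\C^*$. As $T$ is a test stack, the map $T\to\MM(X_\sigma)$ lifts to $\Str_\sigma$. This gives a family of representations of $X_C$ over $T$.

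The fiber of the rank $n$ local system at a base point is a vector bundle on $T$. By Swan's theorem \cite{Swan}, vector bundles on $(\C^*)^r\times\C^s$ are trivial. In a basis, the holonomies are matrices $\Psi(t)$ which are invertible over the ring of Laurent polynomials. They satisfy the equation in \eqref{main}, with $M_i(t)\in\overline{C_i}$ by Lemma \ref{flags}.

By Proposition \ref{open}, $\Psi(t)$ lies in $\OO$ exactly when $t$ lies in the image of $\OO^\circ$, and there $\Psi$ is inverse to $\pi_\sigma$. If $C$ is generic, then $\OO^\circ=\Str_\sigma$, and its image is everything.
\end{proof}

To compute $\Psi$, one finds the principal leaf from the ranks alone, and then climbs its branch. At each splitting one solves the linear equation $\sum z_t=0$ in \eqref{up}.

\subsection{Cells}

\begin{thm}\label{cells}
Suppose that $C$ is generic and $d=1$. Then $\Omega$ is a finite disjoint union of smooth irreducible locally closed subvarieties $Z_\sigma$, with the following property. If $Z_\sigma$ has codimension $b$, then for some $s$ there is a map
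$$(\C^*)^{N-2b}\times\C^{b+s}\longrightarrow Z_\sigma$$
which is a composition of principal bundles for additive groups $\C^{s_i}$. Exactly one $Z_\sigma$ has $b=0$, and it is the image of $\Psi$.
\end{thm}
\begin{proof}
Let $Z_\sigma$ be the coarse space of a nonempty stratum $\Str_\sigma$, and put $b=b_\sigma$. By Lemma \ref{simple} and (b), $X_\sigma$ is connected of rank one. So $\MM(X_\sigma)$ is the quotient of $T_0=(\C^*)^{N-2b}$ by the scalars. Pulling $\pi_\sigma$ back to $T_0$ removes the scalar automorphisms, and gives a tower
$$Z_\sigma=Z_l\to\dots\to Z_1\to Z_0=T_0$$
of dimension $b$. Thus $Z_\sigma$ is smooth and irreducible of dimension $N-b$.

Suppose that $T_i\cong T_0\times\C^{c}$ maps to $Z_i$ by a composition of principal bundles as stated. The pullback of $Z_{i+1}$ to $T_i$ is $[E_1/E_0]$, and $E_0,E_1$ are trivial by Swan's theorem. Take $T_{i+1}$ to be the total space of $E_1$. Then $T_l\to Z_\sigma$ is the required map. The last assertion is Proposition \ref{open}.
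\end{proof}

\section{General $d$}\label{genscn}

Put $\zeta=\xi^{\mu/d}$, which is a $d$th root of unity, and define $h$ by $N-2=(2h-2)d^2$. Let $\Omega'=\Omega_{h,1,d}(\zeta I)$, the space of irreducible solutions of $\prod_{i=1}^h[A_i,B_i]=\zeta^{-1}I$ in $\GL_d(\C)$.

We use two more known results in this section. The first is that $\Omega'$ is irreducible when it is nonempty. This is a special case of \cite[Theorem A]{Shu2}.

The second is for $g=0$, and is due to Crawley-Boevey and Shaw \cite{CBS}; see also \cite[Theorem 1.1]{CBH}. View $\alpha=(n,n_{ij})$ as a dimension vector for the star-shaped quiver with $k$ legs. If there is an irreducible solution, then $\alpha$ is a positive root. Conversely, if $\alpha$ is an indivisible positive root and $\xi$ is very general subject to $\xi^\mu=1$, then there is an irreducible solution.

\begin{thm}\label{general}
The number $h$ is a nonnegative integer, and $\Omega$ is birational to $\Omega'$. If $C$ is generic, then $\Omega'$ is isomorphic to a dense open subset of $\Omega$.
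\end{thm}
\begin{proof}
Let $C^0$ be semisimple classes in $\GL_{n/d}(\C)$ with multiplicities $\mu/d$, and with eigenvalues very general subject to the determinant condition. We claim that $C^0$ has a solution. If $g\ge1$, this is because every matrix of determinant one is a commutator \cite{Shoda}. If $g=0$, then $\alpha$ is a positive root. Hence so is $\alpha/d$, since real roots are indivisible and positive imaginary roots remain roots on division by a common factor. The claim follows from the result just quoted.

By Proposition \ref{open}, a reduction tree for $X_{C^0}$ has a principal leaf. Its rank is $1$, so its sign is $+1$. Multiply all ranks along its branch by $d$. By (a) this is a sequence of moves starting at $X_C$. Complete it to a reduction tree, by applying Proposition \ref{tree} to the other outcomes.

The scaled leaf is again principal, since $\nu$ is multiplied by $d^2$. It has rank $d$ and genus $h$, and by (c) the product of its constants is $\zeta$. Proposition \ref{open} now identifies a dense open subset of $\Omega$ with an open subset of $\Omega'$, which is dense since $\Omega'$ is irreducible. If $C$ is generic, then $\OO^\circ=\Str_\sigma$, and this open subset is all of $\Omega'$.
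\end{proof}

\begin{thm}\label{obstruction}
If $d>1$, the generic point of $\Omega$ is not represented by matrices with entries in the function field $\C(\Omega)$. In particular, $\Omega$ has no Laurent parameterization.
\end{thm}
\begin{proof}
The irreducible solutions form a principal $\mathrm{PGL}_d$-bundle over $\Omega'$. Let $\mathcal A$ be the associated Azumaya algebra of degree $d$. The identification in Theorem \ref{general} is an isomorphism of stacks. So matrices over $F=\C(\Omega)=\C(\Omega')$ would give $d\times d$ matrices over $F$ representing the generic point of $\Omega'$. Then $\mathcal A$ would be split over $F$. The Brauer group of a smooth irreducible variety injects into that of its function field \cite[Corollary IV.2.6]{Milne}. So $\mathcal A$ would be split at every field-valued point of $\Omega'$. We exhibit a point where it is not.

For a primitive $d$th root of unity $\eta$, let $\Delta$ be the algebra over the rational function field $\C(a,b)$ generated by $u,v$ with
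$$u^d=a,\qquad v^d=b,\qquad uv=\eta\,vu.$$
It is a central division algebra of degree $d$. We have $h\ge1$, since $N\ge0$ and $d>1$.

Suppose that $h=1$, and let $o$ be the order of $\zeta$. In an irreducible solution $A_1^o$ and $B_1^o$ are scalar, so $d^2\le o^2$ and $\zeta$ is primitive. Take $\eta=\zeta^{-1}$ and $(A_1,B_1)=(u,v)$. If $h\ge2$, choose $s$ with $\eta^{1+s}=\zeta^{-1}$. Take $(A_1,B_1,A_2,B_2)=(u,v,u,v^s)$, and let the other generators be $1$.

In both cases we have a solution which generates $\Delta$. It defines a point of $\Omega'$ over $\C(a,b)$ at which $\mathcal A$ is $\Delta$.
\end{proof}

\begin{ex}
Take $(g,k,n)=(0,4,4)$, with generic classes of multiplicities $(2,2)$. Then $d=2$, $N=2$, $h=1$ and $\zeta=-1$. So $\Omega'$ is the space of anticommuting pairs in $\GL_2(\C)$, which is $(\C^*)^2$. Thus $\Omega$ contains an open torus, but no family of matrices parameterizes it birationally.
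\end{ex}

\section{Symplectic form and integrability}\label{intscn}

Representations of the local models are rigid. So the first-order deformations of a representation of $X$ are given by $H^1(X,\EE)$. Triangulate $X$. For $1$-cocycles $u,v$ with values in $\EE$, put
$$\omega_X(u,v)=\sum_c\operatorname{tr}\,(u\cup v)(c),$$
summed over the oriented $2$-simplices. This depends only on the classes of $u$ and $v$. Indeed, along a seam the trace on the big sheet is the sum of the traces on the other two sheets, which induce the opposite orientation on the seam.

On a closed surface, $\omega_X$ is Goldman's form \cite{Goldman}. At a point of $\OO$, the part of $X_C$ over a disc around each puncture has no deformations, by Lemma \ref{flags}. So we may take $u$ and $v$ to vanish there. Then $\omega_{X_C}$ is the cup product on parabolic cohomology, which is the usual symplectic form $\omega$ on $\Omega$ \cite{GHJW}.

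\begin{thm}\label{darboux}
The birational map of Theorem \ref{general} preserves the symplectic forms. If $d=1$, the parameters of Theorem \ref{laurent} can be labeled $x_i,y_i$ so that
$$\Psi^*\omega=\sum_{i=1}^{N/2}\dlog x_i\wedge\dlog y_i.$$
\end{thm}
\begin{proof}
We check each move. A tangent vector to $\MM(X)_j$ is represented by a cocycle whose values on and inside $\Gamma$ preserve the subspaces induced by $W$. Its image in $\MM(X_j)$ is represented by the same cocycle outside $\Gamma$, and by the induced cocycles on $W$ and $Q$ inside. The trace is additive in exact sequences. So $\omega_{X_j}$ pulls back to the restriction of $\omega_X$.

In Lemma \ref{hex}, neither $U$ nor the disc replacing it has deformations. We may take the cocycles to vanish on them, and then the two sums are identical.

Finally, on a closed surface of rank one, $\omega$ is the intersection form. We take $x_i,y_i$ to be the holonomies along a symplectic basis of cycles.
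\end{proof}

So for $d=1$ and every $(g,k)$, the functions $x_1,\dots,x_{N/2}$ form a Liouville integrable system on a dense open subset of $\Omega$.

Kenyon and Ovenhouse identify their space with a symplectic leaf of a dimer integrable system \cite{GK} when some lattice polygon has $g$ interior and $k$ boundary lattice points. They leave the other values of $(g,k)$ open. A general leaf of the dimer system for a polygon with $h$ interior points is a torus $(\C^*)^{2h}$, with the form displayed in Theorem \ref{darboux}. Taking a $2\times(h+1)$ rectangle with $h=N/2$, we see that $\Omega$ is birationally symplectomorphic to such a leaf for all $(g,k)$, whenever $d=1$. This identification is not canonical. The Hamiltonians it gives are rational functions on $\Omega$, and we do not claim that they are regular.

\end{document}
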